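# Evacuating Many Robots from a Disk Using Wireless Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** A team of unit-speed robots stands at the centre of a unit disk whose boundary contains a hidden exit. A robot that finds the exit informs all the others instantly. In *priority evacuation*, a queen is helped by $n$ servants, and only the queen has to reach the exit. In *group evacuation*, all $k$ robots have to reach it.

Czyzowicz et al. (2018) placed the optimal priority evacuation time between about $2+\pi/n$ and $2+C/n$, where $C=4(\sqrt2-1)\pi$. We close this gap by showing that the optimal time is
$$2+\frac Cn-\frac{2C}{3}\frac{\ln n}{n^2}+O(n^{-2}).$$
Their algorithm therefore has the right constant, although we show that it is not exactly optimal for any $n\ge4$. For group evacuation, the known bounds were $3+\pi/k$ and $3+\pi/k+O(k^{-4/3})$. We improve both to
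$$3+\frac\pi k+\Big(\frac\pi k\Big)^{3/2}-\frac{3\pi}{2}\frac{\ln k}{k^2}+O(k^{-2}).$$
Both lower bounds come from an inscribed polygon that the adversary builds after watching the algorithm run without an exit.

## 1 Introduction

In an evacuation problem, robots must find an exit and then get to it. These two tasks compete. The search is fastest when the robots spread out, but those who must leave have to stay close to every place that has not been searched.

We study this trade-off for large teams on the unit disk, with wireless communication. Let $P_n$ be the optimal worst-case time to evacuate a queen who has $n$ servants. Let $W_k$ be the optimal worst-case time to evacuate all of $k$ robots. These quantities tend to $2$ and $3$, respectively, and the question is how fast. For $P_n$, even the coefficient of $1/n$ has been open since the problem was introduced.

Our main contribution is a pair of matching upper and lower bounds for each problem. The starting point is an idea of Czyzowicz, Georgiou, Kranakis, Narayanan, Opatrny and Vogtenhuber [2], who studied two robots communicating face to face. Their adversary runs the algorithm without an exit, inscribes a regular hexagon with unexplored vertices, and uses the time that robots need to travel between vertices. We let the side lengths of the polygon follow the times at which the different parts of the circle are explored. The resulting irregular polygon has, in effect, one side per robot. It determines the necessary number of robots up to an additive constant.

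### 1.1 Related work

Disk evacuation was introduced in [1]. For wireless communication, that paper proves $W_2=1+2\pi/3+\sqrt3$ and
$$3+\pi/k\le W_k\le 3+\pi/k+O(k^{-4/3}).$$
Its face-to-face bounds for two robots were improved in [2] by means of detours and the hexagon argument. Further upper bounds followed in [7, 8].

Priority evacuation was introduced in [4] for $n\le3$ and in [3] for $n\ge4$. The work closest to ours is [3]. It gives the algorithm IntersectChase, with evacuation time at most $2+C/n\approx2+1.657\pi/n$, and a lower bound that behaves like $2+\pi/n+2/n^2$. It leaves open the gap between these bounds and the optimality of the algorithm.

The hexagon argument was adapted to one servant in [4]. Computations on larger regular polygons [5, 6] later gave $P_1\ge4.64666$ and $P_2\ge3.65332$. We know of no earlier improvement of the asymptotic bounds of [1] or [3]. Other variants of disk evacuation involve different speeds [9], asymmetric communication [10] and segment visibility [11].

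### 1.2 Preliminaries and notation

The disk has centre $O$ and boundary $\Gamma$. We identify points of $\Gamma$ with their angles, and $E$ is the point of angle $0$. For points $x,y$, the Euclidean distance is $|x-y|$. A chord of length $t$ spans an arc of length $\alpha(t)=2\arcsin(t/2)$. On $[0,1]$ we have $t\le\alpha(t)\le t+t^3$ and $0<\alpha'(t)\le2$.

Algorithms are deterministic, and trajectories are arbitrary $1$-Lipschitz curves. In particular, the queen may take part in the search. We set the clock so that the robots leave $O$ at time $-1$. The evacuation time is thus one more than the final clock reading.

Consider the run without an exit. Let $Q(t)$ be the queen's position, and let $\tau(x)\ge0$ be the time of the first visit to $x\in\Gamma$. The run with the exit at $x$ is identical until time $\tau(x)$, after which it is best to walk straight to $x$. For any trajectory $R$, the quantity $t+|R(t)-x|$ is nondecreasing in $t$. Hence priority evacuation takes time at most $2+c$ exactly when
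$$t+|Q(t)-x|\le1+c\qquad\text{for all }x\in\Gamma\text{ and }t\le\tau(x).\tag{1}$$
Likewise, group evacuation takes time at most $3+c$ exactly when every robot $R$ satisfies
$$t+|R(t)-x|\le2+c\qquad\text{for all }x\in\Gamma\text{ and }t\le\tau(x).\tag{2}$$

Except in Section 2.2, $c>0$ is sufficiently small and all implied constants are absolute. We write $A\asymp B$ if $A=O(B)$ and $B=O(A)$. We count robots with the following estimate of Euler–Maclaurin type.

**Lemma 1.1.** *Let $f>0$ be a $C^2$ function on $[p,p']$ with $|f'|\le1/2$. Put $y_0=p$ and $y_{j+1}=y_j+f(y_j)$. The first index $m$ with $y_m>p'$ satisfies*
$$m=\int_p^{p'}\frac{dy}{f}+\frac12\ln\frac{f(p')}{f(p)}+O\Big(1+\int_p^{p'}\Big(\frac{f'^2}{f}+|f''|\Big)dy\Big).$$

*Proof.* Let $Z(y)=\int_p^y dx/f(x)+\frac12\ln f(y)$. Consider a step $I=[y,y+g]\subseteq[p,p']$ with $g=f(y)$. On $I$ we have $g/2\le f\le3g/2$. Write $f(y+g)=g(1+\varepsilon)$. By the trapezoid rule, $Z$ increases along $I$ by
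$$\frac12\Big(1+\frac1{1+\varepsilon}+\ln(1+\varepsilon)\Big)+O\Big(g^2\int_I|(1/f)''|\Big)
=1+O\Big(\varepsilon^2+\int_I\Big(\frac{f'^2}f+|f''|\Big)\Big).$$
Cauchy–Schwarz gives $\varepsilon^2\le\int_If'^2/g$. Now sum over the steps. The last, incomplete step changes $Z$ by $O(1)$. ∎

### 1.3 Outline and results of the paper

**Theorem 1.2.** *Let $C=4(\sqrt2-1)\pi\approx5.205$. Then*
$$P_n=2+\frac Cn-\frac{2C}3\frac{\ln n}{n^2}+O(n^{-2}),$$
$$W_k=3+\frac\pi k+\Big(\frac\pi k\Big)^{3/2}-\frac{3\pi}2\frac{\ln k}{k^2}+O(k^{-2}).$$

Section 2 contains the upper bounds. It also shows that a small detour by the queen improves IntersectChase for every $n\ge4$. Section 3 constructs the polygon and derives both lower bounds from it.

## 2 Evacuation Algorithms

In all our algorithms, each searching robot reaches one end of its assigned arc at time $0$ and then *sweeps* the arc at unit speed. We begin with the algorithm of [3], for which we need a sharper analysis.

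### 2.1 Algorithm IntersectChase of [3]

The queen waits at $O$ until time $a\ge0$, walks to $E$, and stays there. Let the evacuation time be $2+c$, with $\rho=c-a>0$. The *deadline* of a point is the last time at which it satisfies the inequality in (1). Solving that inequality, the point of angle $\theta$ has deadline
$$D(\theta)=a+\frac{\rho(1+\rho/2)}{1+\rho-\cos\theta},$$
provided this value is at most $a+1$.

The servants sweep arcs that partition $\Gamma$ symmetrically about the line $OE$.

* The *outer arc* $\theta_*\le|\theta|\le\pi$ is swept by two servants starting at angle $\pi$ if $n$ is even. If $n$ is odd, one servant sweeps it from end to end. This sweep ends at a time $t_1$ when the queen is strictly between $O$ and $E$.
* Every other arc is an *inner arc*, and one servant sweeps it towards $E$.
* Every servant, except the two that finish at $E$, finishes exactly at the deadline of its last point.

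The following simplified deadline appears in both the upper and the lower bound. For $\gamma>0$ and $\beta\ge0$ with $\gamma+\beta=c$, let $D^*(\theta)=\gamma+\beta\cot^2(\theta/2)$. Substituting $u=\cot(\theta/2)$ gives
$$J:=\int_{-\pi}^{\pi}\frac{d\theta}{D^*(\theta)}=\int_{-\infty}^\infty\frac{2\,du}{(1+u^2)(\gamma+\beta u^2)}=\frac{2\pi}{\gamma+\sqrt{\gamma\beta}}\ge\frac Cc.\tag{3}$$
For the inequality, write $\gamma=c\cos^2s$, so that $\gamma+\sqrt{\gamma\beta}=\frac c2(1+\cos2s+\sin2s)$. Equality holds when $\gamma-\beta=c/\sqrt2$.

**Theorem 2.1.** *The queen can be evacuated in time $2+c$ with $\frac Cc-\frac23\ln\frac1c+O(1)$ servants.*

*Proof.* Use the queen's trajectory above with $a=c/\sqrt2$. Put $\beta=\rho/2$ and $\gamma=c-\beta$. Then $J=C/c$ and $D^*(\theta)=a+\rho/(1-\cos\theta)$.

Let $p=Kc^{1/3}$ for a constant $K$. On $[p,\pi]$ we have
$$D\asymp c/\theta^2,\qquad D'=O(c/\theta^3),\qquad D''=O(c/\theta^4),\qquad D/D^*=1+O(c/\theta^2).$$
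Fix $K$ large enough that $|D'|\le1/2$ there.

Put $y_0=p$ and $y_{j+1}=y_j+D(y_j)$. One servant sweeps each arc $[y_j,\min(y_{j+1},\pi)]$ towards $E$. It reaches $\theta$ by time $D(y_j)-(\theta-y_j)\le D(\theta)$, as required. The mirror images of these arcs are treated in the same way. All deadlines in $[-p,p]$ are at least $D(p)\asymp p$, so $O(1)$ further servants suffice for that arc.

Apply Lemma 1.1 to $D$ on $[p,\pi]$. Its error term is $O(1+c/p^3)=O(1)$. Moreover, $1/D-1/D^*=O(1)$ on $[p,\pi]$, and $\int_0^pd\theta/D^*=O(p^3/c)=O(1)$. Each half of the circle therefore uses
$$\frac J2+\frac12\ln\frac{D(\pi)}{D(p)}+O(1)=\frac C{2c}-\frac13\ln\frac1c+O(1)$$
servants. ∎

### 2.2 New priority evacuation algorithm with a detour

As in [2], we gain time by bending a trajectory near a worst-case moment. When $n$ is even, the queen faces two worst cases at once, one on each side. We make them happen at slightly different times, so that she can lean towards each in turn.

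**Theorem 2.2.** *For every $n\ge4$ and every choice of $a$, some algorithm with $n$ servants is strictly faster than IntersectChase.*

*Proof.* Let IntersectChase take time $2+c$, and put $T=1+c$. A queen who waits at $O$ while the servants sweep equal arcs needs time $2+2\pi/n$. We may therefore assume $c\le\pi/2$. The points $\pm\pi/2$ then have deadline less than $\pi/2$, which forces $\theta_*>\pi/2$.

The *cost* of a sweeping servant $S$ at time $t$ is $t+|Q(t)-S(t)|$. Let $X$ and $X'$ be the points of angles $\theta_*$ and $-\theta_*$. We make two observations.

First, up to time $t_1$ every inner servant has cost below $T$. At time $0$ its cost is $1$, and afterwards it is strictly closer to $Q(t_1)$ than $X$ is. By continuity, there is $\eta>0$ with $t_1+\eta<a+1$ such that these costs are bounded away from $T$ on $[0,t_1+\eta]$.

Second, the cost of an outer servant increases at rate at least $1-1/\sqrt2$. Indeed, let $z$ be the unit vector from $Q$ to $S$. The rate is $1-z\cdot Q'+z\cdot S'$. Here $z\cdot Q'\le0$ and $|z\cdot S'|\le|Q|/\sqrt{1+|Q|^2}$. The rate stays positive under small changes of positions and velocities. After such changes, it suffices to check the outer servants at their final points.

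*Step 1: lowering the cost on the outer arc.* Let $u=(u_1,u_2)$ be the unit vector from $Q(t_1)$ to $X$, so that $u_2>0$. Write $e_s=(\cos s,\sin s)$, and let $\delta>0$ be small.

Keep the queen's trajectory from time $t_1+\eta$ onwards. Before that time, keep her velocity except as specified below. Her waiting point is thereby displaced slightly, and she walks to it before time $0$.

*Case 1: $n$ is odd.* We may assume that the outer servant finishes at $X$. Give the queen velocity $e_{-\delta}$ on $[t_1,t_1+\eta]$. The cost at $X$ becomes $T-\eta u_2\delta+O(\delta^2)<T$.

*Case 2: $n$ is even.* Start both outer servants at angle $\pi-\delta$. They reach $X$ at time $t_1-\delta$ and $X'$ at time $t_1+\delta$. Give the queen velocity $e_{-\zeta}$ on $[t_1-\delta,t_1+\delta]$, and velocity $e_{\lambda\delta}$ on $[t_1+\delta,t_1+\eta]$.

At time $t_1+\delta$ she is displaced from the original $Q(t_1)$ by $(\delta,-\eta\lambda\delta)+O(\delta^2)$. Up to $O(\delta^2)$, the costs at $X'$ and $X$ are therefore
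$$T+\delta(1-u_1-\eta\lambda u_2)\qquad\text{and}\qquad T+\delta(-1-u_1+\eta\lambda u_2+2u\cdot e_{-\zeta}).$$
The two coefficients of $\delta$ sum to $2u_1(\cos\zeta-1)-2u_2\sin\zeta$. Fix a small $\zeta>0$, so that this sum is negative, and choose $\lambda$ to make the coefficients equal. For small $\delta$, both costs are below $T$.

In both cases the queen's position changes by $O(\delta)$, and only before time $t_1+\eta$. The inner servants thus still have cost at most $T$.

*Step 2: sharing the gain.* Let the queen follow her new trajectory $\varepsilon$ time units earlier. Number the inner arcs on each side $1,\dots,m$, starting from $E$. Move the start of arc $j$ by $j\varepsilon$ towards $E$, and move its finish by $(j-1)\varepsilon$ towards $E$. Extend the outer arc by $m\varepsilon$ at both ends. The arcs still cover $\Gamma$.

For small $\varepsilon$, the maximum cost on the outer arc remains below $T$. A point that stays in the same inner arc is visited at least $\varepsilon$ earlier, so it costs at most $T-\varepsilon$.

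It remains to consider the points added to an inner arc $j\ge2$. Its servant originally finished with cost $T$, hence at a time $s>t_1+\eta$, when the queen was on the segment $OE$. The added points are closer to that position of the queen than the old finishing point is. They are now visited by time $s-\varepsilon$, so they also cost at most $T-\varepsilon$. ∎

### 2.3 New group evacuation algorithm

As in [1], most robots search about half of the circle quickly and then retreat towards $O$. Our improvement is a graded choice of arcs on the other half. Put $y_*=1/100$ and
$$q(y)=c+y^2/4,\qquad f_K(y)=(1+y)\,q(y)+Kq(y)^2.$$
The algorithm uses $f_0$, and the lower bound will use $f_6$.

For $K\in\{0,6\}$, on $[0,y_*]$ we have $|f_K'|\le1/2$ and $f_K'^2/f_K+|f_K''|=O(1)$. Also $1/f_K=1/q-y/q+O(1)$, and
$$\int_0^{y_*}\frac{dy}q=\frac\pi{\sqrt c}+O(1),\qquad\int_0^{y_*}\frac{y\,dy}q=2\ln\frac1c+O(1).$$
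By Lemma 1.1, the number of steps that $y\mapsto y+f_K(y)$ needs to get from $0$ past $y_*$ is
$$m_K=\frac\pi{\sqrt c}-\frac32\ln\frac1c+O(1).\tag{4}$$

**Algorithm $\mathcal G(c)$.** Let $h_0=f_0(y_*)$. There are three kinds of robots.

* *Early robots.* These $\lceil\pi/c\rceil$ robots sweep $[\pi,2\pi]$ by time $c$ and then walk towards $O$.
* *The guard.* This robot sweeps from $\pi$ to $\pi-h_0$.
* *Chain robots.* Put $y_0=0$ and $y_{j+1}=y_j+f_0(\min(y_j,y_*))$. Chain robot $j$ sweeps from $y_j$ to $y_{j+1}$. The first arc that would pass $\pi-h_0$ is replaced by $[\pi-2h_0,\pi-h_0]$ and ends the chain. A chain robot that finishes at a time $s<h_0$ then walks straight towards the point of angle $\pi-s$.

**Theorem 2.3.** *Algorithm $\mathcal G(c)$ evacuates all its robots in time $3+c$. It uses $\frac\pi c+\frac\pi{\sqrt c}-\frac32\ln\frac1c+O(1)$ robots.*

*Proof.* The count follows from (4) and $h_0\asymp1$. The whole circle is explored by time $h_0<1/100$.

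Call the guard and the chain robots *active* while they sweep. We first show that any two robots active at time $t$ are within distance $2+c-t$. The one with the smaller angle is a chain robot. Let $y$ be the minimum of $y_*$ and its starting angle. Then $t\le f_0(y)$, and the angle between the two robots is at most $\pi-y-2t$. We thus need
$$t+2\cos(y/2+t)\le2+c.$$
The left side increases with $t$ in this range, so take $t=f_0(y)$. Put $w=y/2+t$, and note that $w^2\le y^2/2+2t^2\le3t$. Then
$$2+c-t-2\cos w\ \ge\ c+w^2-t-\frac{w^4}{12}\ =\ q(y)y^2+t^2-\frac{w^4}{12}\ \ge\ 0.$$

Now let the exit $x$ be found at time $t$. We check (2) for each robot $R$. This is trivial if $t\le c$. Otherwise the finder is active, and there are three cases.

*Case 1: $R$ is active.* The bound just proved applies.

*Case 2: $R$ is an early robot.* Then $|R(t)|\le1-(t-c)$, which gives (2).

*Case 3: $R$ is a chain robot that finished at a time $s<t$.* It is walking along the chord from its last point $A$ to the point $B$ where the guard was at time $s$. Since $f_0$ is increasing, $x$ lies on the minor arc $AB$. The point of that arc farthest from a given point of its chord is an endpoint. As $|A-B|>1>2h_0$, the farthest point from $R(t)$ is $B$. Hence
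$$t+|R(t)-x|\le s+|A-B|\le2+c.\qquad∎$$

## 3 Lower Bounds

### 3.1 A polygon adapted to the algorithm

Our first result holds for arbitrary trajectories and does not depend on the objective. Call a closed arc of length $g\in(0,\pi]$ *quick* if both of its endpoints are visited strictly before time $2\sin(g/2)$. No single robot can visit both endpoints that early.

**Theorem 3.1.** *For any trajectories of $N$ robots, there is an inscribed polygon, possibly degenerate, with at most $N+1$ vertices such that every quick arc contains a vertex.*

*Proof.* We first bound how many quick arcs can be packed into $\Gamma$.

**Claim 3.2.** *A family of quick arcs with disjoint interiors has at most $N$ members.*

*Proof of the claim.* It suffices to consider finite families. Assign each visited point to a robot that visits it first. Points $x,y$ assigned to the same robot satisfy $|x-y|\le|\tau(x)-\tau(y)|$.

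Let $A_0$ be a longest arc of the family. Form a multigraph on the robots, in which each arc other than $A_0$ is an edge joining the robots assigned to its endpoints. Suppose that this multigraph has a cycle, possibly a loop or a pair of parallel edges. Let $A$ be a longest arc on the cycle, and let $g$ be its length.

Removing the interiors of $A$ and $A_0$ from $\Gamma$ leaves two closed arcs $B$ and $B'$, possibly single points. Their distance is at least $2\sin(g/2)$. All endpoints of arcs on the cycle are visited at times in $[0,2\sin(g/2))$. Hence no robot is assigned such endpoints in both $B$ and $B'$.

This splits the robots on the cycle into two classes. The edge $A$ joins the two classes. Every other edge of the cycle stays within one class, because its arc lies in $B$ or in $B'$. But a cycle cannot cross a cut exactly once. The multigraph is therefore a forest, and it has at most $N-1$ edges. This proves the claim.

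The rest is the classical passage from packing intervals to piercing them, usually attributed to Gallai. Cut $\Gamma$ open to $[0,2\pi]$. Let $M\le N$ be the maximum number of quick arcs with disjoint interiors in this interval. For $1\le j\le M$, let $p_j$ be the infimum of the $x$ such that $[0,x]$ contains $j$ such arcs. Put $p_0=0$ and $p_{M+1}=2\pi$.

A quick arc $[x,y]$ with $p_j<x<y<p_{j+1}$ would give $j+1$ such arcs in $[0,y]$, which is impossible. So the vertices $p_0,\dots,p_M$ have the required property. ∎

Fix this polygon, and call the open arcs between consecutive vertices *cells*. For $0<t\le1$, a cell is *long* at time $t$ if its length exceeds $\alpha(t)$. Let $L(t)$ be the total length of the long cells, and let $U_t=\{x:\tau(x)\ge t\}$.

**Lemma 3.3.** *(a) Every closed arc of length $\alpha(t)$ inside a cell has an endpoint in $U_t$. In particular, a long cell contains infinitely many points of $U_t$, and each of its points is within angle $\alpha(t)$ of $U_t$.*

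*(b) We have $\displaystyle\int_0^1\frac{2\pi-L(t)}{t^2}\,dt\le N+8$.*

*Proof.* An arc as in (a) contains no vertex, so it is not quick. For (b), a cell of length $g=\alpha(s)$ with $s\le1$ contributes at most $g/s\le1+g$ to the integral. Longer cells contribute nothing. The total is at most $N+1+2\pi$. ∎

### 3.2 Priority evacuation

**Theorem 3.4.** *If $n$ servants evacuate the queen in time less than $2+c$, then*
$$n\ge\frac Cc-\frac23\ln\frac1c-O(1).$$

*Proof.* Apply Section 3.1 with $N=n+1$. For $x\in\Gamma$ we have $|Q-x|\ge1-Q\cdot x$. Hence (1) gives
$$U_t\subseteq H_t:=\{x\in\Gamma:Q(t)\cdot x\ge t-c\}.$$
Each $H_t$ is an arc, possibly empty or all of $\Gamma$. These arcs shrink with time, because $t-Q(t)\cdot x$ is nondecreasing. Let $2\varphi(t)$ be the length of $H_t$.

We compare the queen with one who moves radially at full speed. Put $r(t)=|Q(t)|$. The evacuation time is less than $2+c$ and $\tau\ge0$, so $r(0)<c$, and thus $r(c)<2c$. Let $\beta=r(c)/2$ and $\gamma=c-\beta>0$. Take $D^*$ and $J$ as in (3), and let $2\varphi^*(t)$ be the length of $\{\theta:D^*(\theta)\ge t\}$. We claim that
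$$\varphi(t)\le\varphi^*(t).\tag{5}$$

Put $r^*(t)=2\beta+t-c$. For $\theta\ne0$, the condition $D^*(\theta)\ge t$ is equivalent to $r^*(t)\cos\theta\ge t-c$. It suffices to derive this from $r(t)\cos\theta\ge t-c$.

* If $t>c$, use $r(t)\le r^*(t)$.
* If $t\le c$ and $r^*(t)\ge0$, use $r(t)\ge r^*(t)$.
* If $r^*(t)<0$, then $r^*(t)\cos\theta\ge r^*(t)\ge t-c$ for every $\theta$.

This proves (5). Lemma 3.3(a) now gives
$$L(t)\le2\varphi(t)+2\alpha(t)\le2\varphi^*(t)+2\alpha(t).\tag{6}$$

Let $h=c^{1/3}$. For $t\ge2c$ we have $\varphi^*(t)=O(\sqrt{c/t})$. Hence $L(t)\le L(h)=O(h)$ on $[h,1]$. By Fubini's theorem, $J=\int_\gamma^\infty(2\pi-2\varphi^*)\,t^{-2}dt$. Combining these facts with Lemma 3.3(b), we obtain
$$n\ge J-\int_\gamma^h\frac{L-2\varphi^*}{t^2}\,dt-O(1).\tag{7}$$

By (6), the integral is at most $2\ln(1/\gamma)+O(1)$. Since $J\ge\gamma^{-1/2}$, this yields
$$n\ge J-4\ln J-O(1).$$
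Together with (3), this already shows that $C$ is the right constant. As $C<6$, it also proves the theorem when $J\ge6/c$.

Assume then that $J<6/c$. By (3), $\sqrt{\gamma\beta}>(\pi/3-1)c$, so $\gamma\asymp\beta\asymp c$. The interval $[\gamma,2c]$ therefore contributes at most $O(1)$ to the integral in (7). Since $\ln(h/c)=\frac23\ln\frac1c$, the next lemma completes the proof. ∎

**Lemma 3.5.** *If $\beta\asymp c$, then $\displaystyle\int_{2c}^h\frac{L-2\varphi^*}{t^2}\,dt\le\ln\frac hc+O(1)$.*

Inequality (6) allows a cell to protrude by $\alpha(t)$ from each end of $H_t$. We show that the average protrusion is only half as much, unless the queen deviates from radial motion at full speed. Such a deviation shrinks $H_t$ enough to cancel the gain.

*Proof.* **The cost of deviating.** For $t\ge c$, let
$$\sigma(t)=\sqrt{\max\{0,\,r(t)+c-t\}}.$$
This function is continuous and nonincreasing. Put $\sigma_0=\sigma(c)=\sqrt{2\beta}$ and $\Delta(t)=\sigma_0-\sigma(t)$. For $t\ge2c$ we have $\varphi(t)=\Phi(t,\sigma(t))$ and $\varphi^*(t)=\Phi(t,\sigma_0)$, where
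$$\Phi(t,\sigma)=\arccos\frac{t-c}{w},\qquad w=t-c+\sigma^2.$$
The partial derivatives are
$$-\Phi_t=\frac{\sigma}{w\sqrt{2w-\sigma^2}},\qquad\Phi_\sigma=\frac{2(t-c)}{w\sqrt{2w-\sigma^2}}.$$
Since $\sigma^2\le2c\le t$, each of $t-c$, $w$ and $2w-\sigma^2$ is $\asymp t$. Thus $\Phi_\sigma\asymp t^{-1/2}$ and $\Phi_{t\sigma}=O(t^{-3/2})$. The function
$$V(t):=-\Phi_t(t,\sigma_0)\asymp\sqrt c\;t^{-3/2}$$
is decreasing. For some absolute constant $\kappa>0$,
$$\int_{2c}^h\frac{2\varphi^*-2\varphi}{t^2}\,dt\ge\kappa\Lambda,\qquad\text{where }\Lambda:=\int_{2c}^h\Delta\,t^{-5/2}\,dt.\tag{8}$$

If $\sigma(t)=0$, then $H_t$ has at most one point, so $L(t)=2\varphi(t)=0$ by Lemma 3.3(a). Let $I$ be the interval of those $t\in[2c,h]$ with $\sigma(t)>0$. We will prove that
$$\int_I\frac{L-2\varphi}{t^2}\,dt\le\ln\frac hc+O(1+\sqrt\Lambda).\tag{9}$$
Subtracting (8) then gives the lemma, because $O(\sqrt\Lambda)-\kappa\Lambda$ is bounded above.

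**The speed of an endpoint.** On $I$, the endpoints of $H_t$ have angles $\psi\pm\varphi$, where $\psi$ is the polar angle of $Q$. These functions are locally Lipschitz, and derivatives below are taken almost everywhere.

We have $r\ge t/2$ and $r'=1-2\sigma\Delta'$. The queen's speed limit gives
$$r^2\psi'^2\le1-r'^2\le4\sigma\Delta'.$$
Either endpoint moves inwards, at speed $v=-\Phi_t+\Phi_\sigma\Delta'\mp\psi'$. Therefore
$$|v-V|=O\big(\Delta\,t^{-3/2}+\Delta'\,t^{-1/2}+c^{1/4}\sqrt{\Delta'}\,/\,t\big).$$
Put $\xi(t)=\sqrt{t/c}$. Then $1/(tV)\asymp\xi$ and $\int_0^h\xi\,dt=O(1)$. Using $\Delta=O(\sqrt c)$, we get
$$\frac{|v-V|+2}{tV}=O\Big(\sqrt{\xi\,\Delta\,t^{-5/2}}+\frac{\Delta'}{\sqrt c}+\sqrt{\xi\,\Delta'\,t^{-3/2}}+\xi\Big).$$
We have $\int_I\Delta'\,dt\le\sigma_0$. Integration by parts gives
$$\int_I\Delta'\,t^{-3/2}\,dt\le\Delta(h)h^{-3/2}+\tfrac32\Lambda=O(1+\Lambda).$$
By Cauchy–Schwarz, it follows that
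$$\int_I\frac{|v-V|+2}{tV}\,dt=O(1+\sqrt\Lambda).\tag{10}$$

**The average protrusion.** Start at an endpoint of $H_t$ and move away from $H_t$ until the first vertex of the polygon. Let $\ell(t)$ be the length travelled, which is zero if the endpoint is itself a vertex.

Since $H_t$ is shorter than a semicircle and contains $U_t$, Lemma 3.3(a) gives $\ell(t)\le\alpha(t)$. Every long cell meets $H_t$. Hence $L-2\varphi$ is at most the sum of the values of $\ell$ at the two endpoints.

Fix one endpoint, and put $\omega=\ell/\alpha\in[0,1]$ and $\Psi=\omega(1-\omega)$. The endpoint moves monotonically. So $\ell'=v$, except at finitely many times when $\ell$ drops to $0$. Between these times, $\omega'=(v-\omega\alpha')/\alpha$, and therefore
$$\frac{2\omega-1}{\alpha}=-\frac{\Psi'}V+\frac{(2\omega-1)(V-v+\omega\alpha')}{\alpha V}\le-\frac{\Psi'}V+\frac{|v-V|+2}{tV}.$$

Integrate $-\Psi'/V$ by parts between consecutive drops. We have $0\le\Psi\le1/4$, the value of $\Psi$ after each drop is $0$, and $1/V$ is increasing. The total is thus at most $1/(4V(h))=O(1)$. With (10) and $\alpha(t)\ge t$, we conclude that
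$$\int_I\frac\omega\alpha\,dt\le\frac12\ln\frac hc+O(1+\sqrt\Lambda).$$
Finally, $\ell/t^2=\omega/\alpha+O(t)$. Adding the bounds for the two endpoints proves (9). ∎

### 3.3 Group evacuation

**Theorem 3.6.** *If $k$ robots all evacuate in time at most $3+c$, then*
$$k\ge\frac\pi c+\frac\pi{\sqrt c}-\frac32\ln\frac1c-O(1).$$

*Proof.* Apply Section 3.1 with $N=k$. We refine the antipodal-points argument of [1] as follows.

**Claim 3.7.** *For $0\le y\le y_*$, the cells of length at most $f_6(y)$ have total length greater than $\pi+y$.*

*Proof of the claim.* Put $q=q(y)$, $g=f_6(y)$ and $t=2\sin(g/2)$, so that $\alpha(t)=g$. For small $c$ we have $q\le1/100$, and hence $g\le1.07q$. Using $t\ge g-g^3/24$ and $y^2\le4q$, we find
$$t-c-(y/2+g)^2\ \ge\ 6q^2(1-y)-qy^2-g^2-\frac{g^3}{24}\ \ge\ (5.94-4-1.15)\,q^2\ >\ 0.$$

Take $x,x'\in U_t$ with $\tau(x)\le\tau(x')$. Apply (2), with the exit at $x'$, to the robot that visits $x$ at time $\tau(x)$. This gives
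$$|x-x'|\le2+c-t<2-(y/2+g)^2\le2\cos(y/2+g).$$
So $U_t$ has angular diameter less than $\pi-y-2g$.

Let $S$ be the union of the cells longer than $g$. We may assume that $S$ is nonempty. By Lemma 3.3(a), its angular diameter is at most $\pi-\delta$ for some $\delta>y$. Thus $S$ and its antipodal copy are at angular distance at least $\delta$. Going around the circle, one crosses at least two gaps between these two sets. Hence $2L(t)+2\delta\le2\pi$, so $L(t)<\pi-y$. This proves the claim.

Order the cell lengths as $g_1\le g_2\le\cdots$, and put $z_j=g_1+\dots+g_j-\pi$. The claim has the following consequence for $0\le y\le y_*$:
$$\text{if }z_j\le y,\text{ then cell }j+1\text{ exists and }g_{j+1}\le f_6(y).\tag{11}$$

Let $i$ be the last index with $z_i\le0$. By (11), the first $i+1$ cells have length at most $f_6(0)=c+6c^2$ each. Their total length exceeds $\pi$, so $i\ge\pi/c-O(1)$.

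Now put $y_0=0$ and $y_{j+1}=y_j+f_6(y_j)$. Induction with (11) shows that cell $i+j$ exists and $z_{i+j}\le y_j$ for all $j\le m_6$. There are at most $k+1$ cells, so $k+1\ge i+m_6$. The theorem follows from (4). ∎

*Proof of Theorem 1.2.* Surplus robots can copy the trajectory of another robot, so it only remains to invert the bounds. For a constant $B$, substitute
$$c=\frac{C}{n+\frac23\ln n+B}$$
into Theorems 2.1 and 3.4. For large $n$, both bounds on the number of servants equal $n+B+O(1)$, with an implied constant independent of $B$. A sufficiently negative $B$ gives $P_n\le2+c$, and a sufficiently positive $B$ gives $P_n\ge2+c$. The same argument applies to Theorems 2.3 and 3.6. We obtain
$$P_n=2+\frac{C}{n+\frac23\ln n+O(1)},\qquad W_k=3+\frac{\pi}{k-\sqrt{\pi k}+\frac32\ln k+O(1)}.$$
Expanding the two fractions completes the proof. ∎

## 4 Conclusion

For both priority and group evacuation with wireless communication, we have determined the number of robots needed for a given evacuation time up to an additive constant. This closes the asymptotic gaps left in [3] and [1]. The lower bounds rest on replacing the regular hexagon of [2] with a polygon adapted to the algorithm. Theorem 3.1 uses only the speed limit, so it can be applied to other objectives and communication models.

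Our results do not give the terms of order $n^{-2}$ and $k^{-2}$, or exact values for a fixed small team. Theorem 2.2 suggests that an exactly optimal queen zigzags between the two sides of the disk. Finding her trajectory remains open.
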